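\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Mod}{\mathscr{M}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\DD}{\mathsf{D}}
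\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cs}{\mathrm{cs}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sdim}{sdim}

\title{Triangular Connections, the Chern Character of $\vartheta$-summable Fredholm Modules over dg Algebras and Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of G\"uneysu and Ludewig on the Chern character of a $\vartheta$-summable Fredholm module over a locally convex dg algebra. Each elementary cyclic chain is encoded by a triangular matrix connection, and the value of the Chern character on it is expressed through a single heat operator. Closedness becomes the vanishing of the supertrace of one commutator. The localization principle, including the growth estimate for its primitive, reduces to the local index theorem for the untwisted Dirac operator.
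\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Alvarez-Gaum\'e, Atiyah and Bismut \cite{AG, Atiyah, Bismut}, the index theorem for the Dirac operator on a spin manifold $X$ has been viewed as a localization formula for a supersymmetric integral over the loop space of $X$. Getzler, Jones and Petrack \cite{GJP} modelled the integrands by cyclic chains of differential forms on $X$. G\"uneysu and Ludewig \cite{GL} then constructed the integral on such chains. It is an instance of the \emph{Chern character} $\Ch_\Mod$ of a $\vartheta$-summable Fredholm module $\Mod=(\Hil,\cc,Q)$ over a dg algebra $\Omega$, which extends the JLO cocycle \cite{JLO}.

The component $\Ch_\Mod(\theta_0,\dots,\theta_N)$ is a sum, indexed by partitions, of iterated integrals of unbounded operators. Much of the effort in the existing proofs goes into rearranging these sums, which raises the question:
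\begin{center}
\emph{Can one work with the Chern character without expanding it into these sums?}
\end{center}

The aim of this article is to show that one can. Place $\theta_1,\dots,\theta_N$ just above the diagonal of a matrix $A$, graded so that $A$ is odd, and place $\theta_0$ in the lower left corner of a matrix $a$. We regard $A$ as a connection form with curvature $R_A=dA+A^2$. Then
\begin{equation}\label{IntroFormula}
\Ch_\Mod(\theta_0,\dots,\theta_N)=\pm\Str\bigl(\cc(a)e^{-H_A}\bigr),\qquad H_A=Q_A^2-\cc(R_A),\quad Q_A=Q+\cc(A).
\end{equation}
Thus every question about $\Ch_\Mod$ is reduced to the case $N=0$, at the price of twisting by $A$. We use this to prove the main results of \cite{GL}, which we state with the lettering of that paper. The definitions are recalled in the text.

\begin{maintheorem}\label{ThmA}
The Chern character of a $\vartheta$-summable weak Fredholm module $\Mod$ is even and satisfies $\Ch_\Mod\circ(\underline d+\underline b+\underline B)=0$. If $\Mod$ is a $\vartheta$-summable Fredholm module, then the Chern character of its acyclic extension $\Mod_\T$ is Chen normalized.
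\end{maintheorem}

Indeed, the value of $\Ch_\Mod$ on the boundary of $(\theta_0,\dots,\theta_N)$ turns out to be $\pm\Str[Q_A,\cc(a)e^{-H_A}]$. Next, $e^{-H_A}$ grows at most like $e^{Cr^2}$ in the size $r$ of $A$, and rescaling $A$ gives the following.

\begin{maintheorem}\label{ThmB}
The Chern character of a $\vartheta$-summable weak Fredholm module is analytic. In particular, it extends continuously to entire chains.
\end{maintheorem}

The Bismut-Chern character $\Ch(p)$ of an idempotent $p$ corresponds to a connection with $\cc(R_A)=0$, to which a McKean-Singer argument applies.

\begin{maintheorem}\label{ThmC}
Let $\Mod$ be a $\vartheta$-summable Fredholm module and let $p\in\mathrm{Mat}_m(\Omega^0)$ be an idempotent. Then $Q_p=\cc(p)Q\cc(p)$ is Fredholm on $\cc(p)\Hil^m$, and $\ind(Q_p)=\Ch_{\Mod_\T}(\Ch(p))$.
\end{maintheorem}

Repeating the proof of Thm.~\ref{ThmA} with one odd parameter gives homotopy invariance.

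\begin{maintheorem}\label{ThmD}
Let $\Mod^s=(\Hil,\cc^s,Q_s)$, $s\in[0,1]$, be a homotopy of $\vartheta$-summable weak Fredholm modules. Then $\Ch_{\Mod^1_\T}-\Ch_{\Mod^0_\T}$ is the coboundary of an analytic cochain. If the $\Mod^s$ are Fredholm modules and $\cc^s|_{\Omega^0}$ does not depend on $s$, this cochain can be chosen Chen normalized.
\end{maintheorem}

The last assertion appears in \cite[Thm.~6.2]{GL} without the hypothesis on $\cc^s|_{\Omega^0}$. Example~\ref{Counterexample} shows that it is false in that generality. The hypothesis does hold for the homotopy which leads to the \emph{localization principle}.

\begin{maintheorem}\label{ThmE}
Let $X$ be a closed spin manifold of even dimension $n$, let $\Mod^X$ be the Fredholm module of its Dirac operator, and put
\[
\mu_0(\theta_0,\dots,\theta_N)=\frac{1}{(2\pi i)^{n/2}N!}\int_X\hat A(X)\wedge\theta_0'\wedge\theta_1''\wedge\dots\wedge\theta_N''
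\]
for $\theta_k=\theta_k'+\sigma\theta_k''\in\Omega(X)_\T$. There is an odd, analytic, Chen normalized cochain $\beta$ with
\[
\Ch_{\Mod^X_\T}-\mu_0=\beta\circ(\underline d+\underline b+\underline B).
\]
Hence $\Ch_{\Mod^X_\T}$ and $\mu_0$ agree on all cycles of the Chen normalized entire complex.
\end{maintheorem}

In \cite[\S9]{GL}, this result is carried over to differential forms on the loop space by means of Chen's iterated integral map. That step is a statement about iterated integrals, and we do not revisit it.

\medskip

Let us compare with the earlier proofs. In \cite{GL}, closedness is derived in Quillen's algebra of bar cochains \cite{Quillen}, using regularized simplices and a comparison map from the cyclic complex to the bar complex. Miehe's extension to odd modules \cite{Miehe} uses the same framework. For a general idempotent, the index formula of \cite{GL} needs a transgression of $\Ch(p)$ over an auxiliary algebra. The short time limit behind Thm.~\ref{ThmE} is sketched in \cite{GL} and proved by Ludewig and Yi \cite{LY} with a convolution algebra of sections of a rescaled spinor bundle over the tangent groupoid. We need none of these constructions. Moreover, that limit theorem concerns one chain at a time, whereas an analytic primitive requires bounds uniform in $N$. Here these bounds come from the same calculation as the limit. Apart from textbook operator theory, our only input is the heat kernel expansion of the untwisted Dirac operator, stated in \S\ref{SectionUntwisted}.

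Several ingredients are borrowed. The closest precursor of \eqref{IntroFormula} is \cite[Prop.~8.2]{GL}, which sums the perturbation series for the flat connection of an idempotent. Our observation is that curved triangular connections detect \emph{all} chains. Inserting a connection into Hochschild chains is a known operation \cite{GJP,PP}, and so is reading off iterated integrals from the exponential of a triangular matrix \cite{VanLoan}. The use of H\"older's inequality in Lemma~\ref{LemmaHeat} follows \cite{GS} and \cite[Lemma~4.2]{GL}, and transgression by an odd parameter is standard in Chern-Weil theory. On a spin manifold, $Q_A$ is a Dirac operator coupled to a superconnection, whose local index theory is due to Getzler; see \cite{Kahle}. Finally, moving heat operators past differential operators and taking the finite part of a transgression integral are devices used by Connes and Moscovici \cite{CM93,CM95}.

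\medskip

The paper is organized as follows. After recalling Fredholm modules in \S\ref{SectionModules}, we encode chains by connections in \S\ref{SectionAlgebra} and estimate $e^{-H_A}$ in \S\ref{SectionHeat}. Thms.~\ref{ThmA} and~\ref{ThmB} are proved in \S\ref{SectionChern}, Thm.~\ref{ThmD} in \S\ref{SectionHomotopy}, Thm.~\ref{ThmC} in \S\ref{SectionIndex} and Thm.~\ref{ThmE} in \S\ref{SectionLocalization}.

\medskip

\textit{Conventions.} Vector spaces are complex. Tensor products and commutators are graded, and elements which occur in a sign are assumed to have pure parity. We write $\|\cdot\|_1$ for the trace norm and $C$ for constants whose value may change. The signs of the differentials and of the Chern character are those of \cite{GL}.

\section{Fredholm Modules over dg Algebras}\label{SectionModules}

Throughout, $\Omega$ is a unital $\Z$-graded locally convex dg algebra. Its differential is continuous, its product is jointly continuous, and it is the topological direct sum of the spaces $\Omega^j$. Given a self-adjoint operator $Q$ on a Hilbert space $\Hil$, put $\Delta=Q^2+1$ and let $\Hil^{\pm1}$ be the completion of $\dom Q$ in the norm $\|\Delta^{\pm1/2}h\|$.

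\begin{definition}[Fredholm module]
A \emph{$\vartheta$-summable weak Fredholm module} $\Mod=(\Hil,\cc,Q)$ consists of a $\Z_2$-graded Hilbert space, a parity-preserving linear map $\cc$ from $\Omega$ to bounded operators with $\cc(\mathbf 1)=1$, and an odd self-adjoint operator $Q$, subject to two conditions.
\begin{enumerate}
\item[(A1)] The norms of $\cc(\theta)$ on $\Hil^1$, $\Hil$ and $\Hil^{-1}$ are bounded by a continuous seminorm of $\theta$.
\item[(A2)] $\Tr e^{-uQ^2}<\infty$ for all $u>0$.
\end{enumerate}
We omit the word ``weak'' if, for all $f\in\Omega^0$ and $\theta\in\Omega$,
\begin{equation}\label{Mult}
[Q,\cc(f)]=\cc(df),\qquad\cc(f\theta)=\cc(f)\cc(\theta),\qquad\cc(\theta f)=\cc(\theta)\cc(f).
\end{equation}
\end{definition}

\begin{example}[Spinors]
Let $X$ be a closed even-dimensional spin manifold with spinor bundle $\Sigma$ and Dirac operator $D$. Then $\Mod^X=(L^2(X,\Sigma),\cc,D)$ is a Fredholm module over $\Omega(X)$. Here $\cc(e^1\wedge\dots\wedge e^k)$ is Clifford multiplication by $e^1\cdots e^k$, for orthonormal covectors $e^j$.
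\end{example}

\begin{example}[Acyclic extension]
Let $\Omega_\T=\Omega[\sigma]$, where $\sigma$ is graded central of degree $-1$, with $\sigma^2=0$ and $d\sigma=-\mathbf 1$. We write its elements as $\theta=\theta'+\sigma\theta''$. A weak Fredholm module $\Mod$ over $\Omega$ extends to a weak Fredholm module $\Mod_\T$ over $\Omega_\T$ by $\cc(\theta)=\cc(\theta')$.
\end{example}

\section{Algebraic Preliminaries}\label{SectionAlgebra}

In this section, we recall the cyclic complex and show that it is spanned by chains attached to triangular connections.

\subsection{Cyclic Chains and Analytic Cochains}

The cyclic complex is $\CC(\Omega)=\bigoplus_{N\ge0}\Omega\otimes(\Omega/\C\mathbf 1)[1]^{\otimes N}$. It is spanned by the \emph{elementary chains} $z=(\theta_0,\dots,\theta_N)$ with entries of pure parity. If $m_k=|\theta_0|+\dots+|\theta_k|-k$, then $z$ has parity $m_N$, and
\begin{align*}
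\underline dz&=(d\theta_0,\theta_1,\dots,\theta_N)-\sum_{k=1}^N(-1)^{m_{k-1}}(\theta_0,\dots,d\theta_k,\dots,\theta_N),\\
\underline bz&=\sum_{k=0}^{N-1}(-1)^{m_k}(\theta_0,\dots,\theta_k\theta_{k+1},\dots,\theta_N)-(-1)^{(|\theta_N|-1)m_{N-1}}(\theta_N\theta_0,\theta_1,\dots,\theta_{N-1}),\\
\underline Bz&=\sum_{k=0}^N(-1)^{(m_k+1)m_N}(\mathbf 1,\theta_{k+1},\dots,\theta_N,\theta_0,\dots,\theta_k),
\end{align*}
with $\underline bz=0$ for $N=0$. The total differential $\delta=\underline d+\underline b+\underline B$ has square zero. A \emph{cochain} is a linear functional $\ell$ on $\CC(\Omega)$. It is \emph{analytic} if
\[
|\ell(\theta_0,\dots,\theta_N)|\le\frac{C}{\lfloor N/2\rfloor!}\,\nu(\theta_0)\cdots\nu(\theta_N)
\]
for some continuous seminorm $\nu$. The space of \emph{entire chains} is the completion of $\CC(\Omega)$ for the seminorms $\sum_N\nu^{\otimes(N+1)}(z_N)/\lfloor N/2\rfloor!$, formed with projective tensor powers. Analytic cochains and $\delta$ extend to it by continuity.

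Fix a continuous seminorm $\nu$, and consider elementary chains together with numbers $r\ge1$ such that $\nu(\theta_k)\le r$ for all $k$. We call a quantity depending on these data \emph{tame} if it is bounded by $e^{C(N+r^2)}$, with $C$ independent of the chain, of $N$ and of $r$.

\begin{lemma}[Growth criterion]\label{LemmaTame}
If $\ell(\theta_0,\dots,\theta_N)$ is tame, then $\ell$ is analytic.
\end{lemma}

\begin{proof}
Take $r=\sqrt{N+1}$ and rescale the entries. By multilinearity,
\[
|\ell(\theta_0,\dots,\theta_N)|\le e^{2C(N+1)}(N+1)^{-(N+1)/2}\,\nu(\theta_0)\cdots\nu(\theta_N).
\]
Since $(N+1)^{(N+1)/2}\ge\lfloor N/2\rfloor!$, the seminorm $e^{2C}(\nu(\theta^{\mathrm{even}})+\nu(\theta^{\mathrm{odd}}))$ has the required property.
\end{proof}

\subsection{Chen Normalization}

On $\CC(\Omega_\T)$, let $S(\theta_0,\dots,\theta_N)=\sum_{k=0}^N(\theta_0,\dots,\theta_k,\sigma,\theta_{k+1},\dots,\theta_N)$. Let $\DD^\T(\Omega)$ be the span of the following chains and of their images under $\delta$:
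\begin{enumerate}
\item[(N1)] $(\theta_0,\dots,\theta_N)$ with $\theta_k\in\Omega^0$ for some $k\ge1$;
\item[(N2)] $(\theta_0,\dots,\theta_N)$ with $\theta_0\in\sigma\Omega$;
\item[(N3)] $Sz-z$ for $z\in\CC(\Omega_\T)$.
\end{enumerate}
A cochain $\ell$ is \emph{Chen normalized} if it vanishes on $\DD^\T(\Omega)$, that is, if both $\ell$ and $\ell\circ\delta$ vanish on (N1)--(N3). The \emph{Chen normalized entire complex} is the quotient of the entire chains by the closure of $\DD^\T(\Omega)$.

\begin{remark}
The list in \cite[\S3.4]{GL} also includes the commutators of $\underline d+\underline b$ with the insertion of an element of $\Omega^0$. Their images lie in $\DD^\T(\Omega)$, because $\underline B$ preserves the span of (N1). The operator $S$ in that list is to be read as $S-\mathrm{id}$, as in \cite[\S5]{GL}. Like \cite{Miehe}, we take the subcomplex generated by these chains.
\end{remark}

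\subsection{Chains Attached to a Connection}

Let $V$ be a finite-dimensional $\Z_2$-graded Hilbert space and put $\Omega_V=\End(V)\otimes\Omega$. The \emph{generalized supertrace} $\str\colon\CC(\Omega_V)\to\CC(\Omega)$ is given by
\begin{equation}\label{GenStr}
\str(\lambda_0\theta_0,\dots,\lambda_N\theta_N)=(-1)^{\sum_{k=1}^N|\lambda_k|(m_{k-1}+1)}\str(\lambda_0\cdots\lambda_N)\,(\theta_0,\dots,\theta_N)
\end{equation}
for $\lambda_k\in\End(V)$. As usual, it commutes with $\delta$, and over $\Omega_\T$ also with $S$. To see this, write a chain as $\theta_0\otimes\mathsf s\theta_1\otimes\dots\otimes\mathsf s\theta_N$ with an odd symbol $\mathsf s$. The sign in \eqref{GenStr} is the Koszul sign for moving all $\lambda_k$ to the left, and the parity-dependent signs in $\delta$ and $S$ are the Koszul signs of the respective operations. Performing these in either order gives the same result, up to a graded rotation of the $\lambda_k$ and a factor $(-1)^{|\lambda_0\cdots\lambda_N|}$. The supertrace on $\End(V)$ detects neither.

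A \emph{connection} is an odd element $A\in\Omega_V$. We put $d_A=d+[A,\,\cdot\,]$ and $R_A=dA+A^2$, so that the Bianchi identity $d_AR_A=0$ holds. Write $\bar A=-A$, and let $\bar A^{(k)}$ stand for $k$ consecutive entries $\bar A$. For $a,x\in\Omega_V$, define
\begin{equation}\label{TwistedChains}
\langle a\rangle=\sum_{k\ge0}\str\bigl(a,\bar A^{(k)}\bigr),\qquad\langle a,x\rangle=\sum_{j,k\ge0}\str\bigl(a,\bar A^{(j)},x,\bar A^{(k)}\bigr).
\end{equation}
These series converge to entire chains. They are finite sums if $A$ is \emph{triangular}, by which we mean strictly upper triangular in a homogeneous basis of $V$.

\begin{lemma}[Reduction to arity zero]\label{LemmaChains}
Every elementary chain equals $\pm\langle a\rangle$ for some $V$, some $a$ and some triangular $A$. Moreover,
\begin{equation}\label{Boundary}
\delta\langle a\rangle=\langle d_Aa\rangle+(-1)^{|a|}\langle a,R_A\rangle+\langle\mathbf 1,a\rangle.
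\end{equation}
\end{lemma}

\begin{proof}
Given $(\theta_0,\dots,\theta_N)$, let $V$ have an orthonormal basis $v_0,\dots,v_N$ with parities $|v_k|=m_k$ and matrix units $E_{jk}$. Put
\begin{equation}\label{Standard}
a=E_{N0}\theta_0,\qquad A=E_{01}\theta_1+\dots+E_{N-1,N}\theta_N.
\end{equation}
Then $A$ is odd. The only product of matrix units in $\langle a\rangle$ with nonzero supertrace is $E_{N0}E_{01}\cdots E_{N-1,N}$, so $\langle a\rangle=\pm(\theta_0,\dots,\theta_N)$.

For the chain $(a,\bar A^{(k)})$, all $m_j$ have the parity of $a$. Summing over $k$ therefore gives
\[
\underline d\langle a\rangle=\langle da\rangle+(-1)^{|a|}\langle a,dA\rangle,\quad
\underline b\langle a\rangle=\langle[A,a]\rangle+(-1)^{|a|}\langle a,A^2\rangle,\quad
\underline B\langle a\rangle=\langle\mathbf 1,a\rangle.\qedhere
\]
\end{proof}

We call \eqref{Standard} the \emph{standard pair} of the chain. The norm of a matrix supported on one superdiagonal is the maximum of the norms of its entries. For this reason, bounds on the standard pair do not deteriorate as $N$ grows.

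\section{The Twisted Heat Operator}\label{SectionHeat}

In this section, we establish the two analytic facts on which the construction rests. Let $\Mod=(\Hil,\cc,Q)$ be a weak Fredholm module. We use the notation
\[
\{Y_1,\dots,Y_M\}_H=\int_{s_j\ge0,\ s_0+\dots+s_M=1}e^{-s_0H}Y_1e^{-s_1H}\cdots Y_Me^{-s_MH}\dd s_1\cdots\mathrm ds_M,
\]
the empty bracket being $e^{-H}$.

\begin{lemma}[Heat estimate]\label{LemmaHeat}
Let $r\ge1$ and $P=P_0+P_1$, where $\|P_0\|\le r^2$ and $\|P_1\|_{\Hil^1\to\Hil}\le r$. Let $H=Q^2+P$, with domain $\dom Q^2$. Then $-H$ generates a holomorphic semigroup. For $0<u\le1$, we have
\begin{equation}\label{Dyson}
e^{-uH}=\sum_{M\ge0}(-u)^M\{\underbrace{P,\dots,P}_M\}_{uQ^2},
\end{equation}
with absolute convergence in trace norm, even after expanding each $P$ into $P_0+P_1$. Moreover,
\[
\|e^{-uH}\|\le4e^{9r^2},\qquad\|e^{-uH}\|_1\le4e^{9r^2}\Tr e^{-uQ^2/2},\qquad\|e^{-uH}\|_{\Hil\to\Hil^1}\le C_ru^{-1/2}.
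\]
\end{lemma}

\begin{proof}
The operator $P$ has relative bound zero with respect to $Q^2$, and such perturbations preserve generators of holomorphic semigroups \cite[Thm.~III.2.10]{EN}. For $0<s\le1$ we have $\|\Delta^{1/2}e^{-sQ^2/2}\|\le s^{-1/2}$, hence
\[
\|P_0e^{-sQ^2/2}\|+\|P_1e^{-sQ^2/2}\|\le g(s):=r^2+rs^{-1/2}.
\]
The operator norm of the $M$-th term of \eqref{Dyson} is thus at most
\[
\int_{s_1+\dots+s_M\le u}g(s_1)\cdots g(s_M)\dd s\le e^{9r^2}\Bigl(\int_0^\infty e^{-9r^2s}g(s)\dd s\Bigr)^M=e^{9r^2}\Bigl(\frac19+\frac{\sqrt\pi}3\Bigr)^M\le e^{9r^2}\Bigl(\frac34\Bigr)^M.
\]
This uses only half of each heat factor. The other half $e^{-s_jQ^2/2}$ has Schatten $(u/s_j)$-norm $(\Tr e^{-uQ^2/2})^{s_j/u}$. By H\"older's inequality, the trace norm obeys the same bound multiplied by $\Tr e^{-uQ^2/2}$. Iterating Duhamel's formula gives \eqref{Dyson}, since the remainder tends to zero by the same estimate. For the norm into $\Hil^1$, the integrand acquires a further factor $g(s_0)$. One of the $M+1$ variables is at least $u/(M+1)$, so the bound above is multiplied by at most $(M+1)\,g(u/(M+1))\le2r^2(M+1)^{3/2}u^{-1/2}$.
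\end{proof}

Consequently, for bounded maps $Y_j\colon\Hil^1\to\Hil$, the bracket $\{Y_1,\dots,Y_M\}_H$ converges in trace norm. Indeed, half of the longest heat factor is uniformly trace class, so the integrand has trace norm at most $C(s_1\cdots s_M)^{-1/2}$. If $H$ is even, cyclicity of the supertrace gives
\begin{equation}\label{Cyclicity}
\Str\{Y\}_H=\Str(Ye^{-H}).
\end{equation}

The module $\Mod$ induces a weak module $\Mod_V=(V\otimes\Hil,1\otimes\cc,1\otimes Q)$ over $\Omega_V$, whose structure maps we again call $\cc$ and $Q$. For a connection $A$, put $Q_A=Q+\cc(A)$ and
\begin{equation}\label{DefH}
H_A=Q_A^2-\cc(R_A)=Q^2+\underbrace{[Q,\cc(A)]-\cc(dA)}_{P_1}+\underbrace{\cc(A)^2-\cc(A^2)}_{P_0}.
\end{equation}
By (A1), we have $\dom Q_A^2=\dom Q^2$, and Lemma~\ref{LemmaHeat} applies to $H_A$.

\begin{lemma}[Commutators]\label{LemmaComm}
Write $H=H_A$ and $G=[Q_A,\cc(R_A)]$.
\begin{enumerate}
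\item[(a)] On $\Hil^1$, we have $[Q_A,e^{-uH}]=\int_0^ue^{-vH}Ge^{-(u-v)H}\dd v$. In particular, $[Q_A,e^{-H}]=\{G\}_H$.
\item[(b)] If $K$ is trace class and preserves $\Hil^1$, and $[Q_A,K]$ extends to a trace class operator, then $\Str[Q_A,K]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h\in\dom H$ and $0<v<u$. Then $k=e^{-(u-v)H}h$ lies in $\dom H^2$, so $Q_A^2k=Hk+\cc(R_A)k$ lies in $\Hil^1$. Hence $Q_Ak\in\dom H$ and $(Q_AH-HQ_A)k=-Gk$. Thus $e^{-vH}Q_Ae^{-(u-v)H}h$ has $v$-derivative $-e^{-vH}Gk$. Integrate over $v$ and extend to $\Hil^1$ by density.

(b) The bounded operator $\cc(A)$ contributes nothing. The supertrace of $[Q,K]$ is the limit of the supertraces of its compressions to the finite-dimensional spectral subspaces $\{Q^2\le\Lambda\}$. Since $Q$ commutes with these projections, each compression is a commutator of matrices.
\end{proof}

\section{The Chern Character}\label{SectionChern}

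We now recall the cochain constructed in \cite{GL} and prove Thms.~\ref{ThmA} and~\ref{ThmB}. Put
\[
F(\theta)=\cc(d\theta)-[Q,\cc(\theta)],\qquad F(\theta_1,\theta_2)=(-1)^{|\theta_1|}\bigl(\cc(\theta_1\theta_2)-\cc(\theta_1)\cc(\theta_2)\bigr).
\]
By (A1), there is a continuous seminorm $\nu$ with
\begin{equation}\label{FBounds}
\|\cc(\theta)\|\le\nu(\theta),\qquad\|F(\theta)\|_{\Hil^1\to\Hil}\le\nu(\theta),\qquad\|F(\theta_1,\theta_2)\|\le\nu(\theta_1)\nu(\theta_2).
\end{equation}

\begin{definition}[Chern character]\label{DefCh}
The \emph{Chern character} of $\Mod$ is
\[
\Ch_\Mod(\theta_0,\dots,\theta_N)=\sum(-1)^M\Str\bigl(\cc(\theta_0)\{F(I_1),\dots,F(I_M)\}_{Q^2}\bigr),
\]
where the sum runs over all ways of cutting $(\theta_1,\dots,\theta_N)$ into consecutive blocks $I_1,\dots,I_M$ of length one or two.
\end{definition}

This is well defined on $\CC(\Omega)$, since $F$ vanishes on blocks containing $\mathbf 1$. It is even, since the operator under the supertrace has parity $m_N$.

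\begin{proposition}[Heat formula]\label{PropHeat}
Let $A$ be a connection and $H=H_A$. With $\Ch_\Mod$ applied termwise to \eqref{TwistedChains}, we have
\begin{align}
\Ch_\Mod\langle a\rangle&=\Str\bigl(\cc(a)e^{-H}\bigr),\label{Heat0}\\
\Ch_\Mod\langle a,x\rangle&=\Str\bigl(\cc(a)\{[Q_A,\cc(x)]-\cc(d_Ax)\}_H\bigr).\label{Heat1}
\end{align}
\end{proposition}

\begin{proof}
Over $\Omega_V$, we have
\[
F(\lambda\theta)=(-1)^{|\lambda|}\lambda F(\theta),\qquad F(\lambda_1\theta_1,\lambda_2\theta_2)=(-1)^{|\lambda_1|+|\lambda_2||\theta_1|}\lambda_1\lambda_2F(\theta_1,\theta_2).
\]
These are the signs for moving the matrices past $\mathsf s$ and $\mathsf s\theta_1\mathsf s$. Comparison with \eqref{GenStr} gives $\Ch_\Mod\circ\str=\Ch_{\Mod_V}$.

In the notation of \eqref{DefH}, $F(\bar A)=P_1$ and $F(\bar A,\bar A)=P_0$. So summing over all sequences of blocks with entries $\bar A$ produces the series \eqref{Dyson}, which proves \eqref{Heat0}. In \eqref{Heat1}, the blocks to the left and to the right of the block containing $x$ sum in the same way to $e^{-uH}$ and $e^{-(1-u)H}$. The block containing $x$ contributes
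\[
-F(x)-F(\bar A,x)-F(x,\bar A)=[Q,\cc(x)]-\cc(dx)+[\cc(A),\cc(x)]-\cc([A,x]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmA}]
By Lemma~\ref{LemmaChains}, it suffices to evaluate $\Ch_\Mod$ on \eqref{Boundary} for triangular $A$. By Prop.~\ref{PropHeat}, the Bianchi identity and \eqref{Cyclicity}, the three terms give
\[
\Str\bigl(\cc(d_Aa)e^{-H}\bigr),\qquad(-1)^{|a|}\Str\bigl(\cc(a)\{G\}_H\bigr),\qquad\Str\bigl(([Q_A,\cc(a)]-\cc(d_Aa))e^{-H}\bigr).
\]
Adding them and using Lemma~\ref{LemmaComm}, we obtain
\begin{equation}\label{Closed}
\Ch_\Mod(\delta\langle a\rangle)=\Str\bigl([Q_A,\cc(a)]e^{-H}+(-1)^{|a|}\cc(a)\{G\}_H\bigr)=\Str\bigl[Q_A,\cc(a)e^{-H}\bigr]=0.
\end{equation}

Now assume \eqref{Mult}. Since $\Ch_{\Mod_\T}$ is closed, we only have to check that it vanishes on (N1)--(N3). For (N1), note that $F$ vanishes on every block containing an element of $\Omega^0$. For (N2), note that $\cc(\sigma\Omega)=0$. For (N3), we have $S\langle a\rangle=\langle a,\sigma\rangle$ and $[Q_A,\cc(\sigma)]-\cc(d_A\sigma)=1$, so \eqref{Heat1} with $x=\sigma$ equals \eqref{Heat0}.
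\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmB}]
Take $\nu$ as in \eqref{FBounds}, and let $(a,A)$ be the standard pair of a chain with $\nu(\theta_k)\le r$. The operators $P_1$ and $P_0$ are supported on the first and second superdiagonal, with entries $\pm F(\theta_k)$ and $\pm F(\theta_k,\theta_{k+1})$. Hence they satisfy the bounds required in Lemma~\ref{LemmaHeat}, and \eqref{Heat0} gives
\[
|\Ch_\Mod(\theta_0,\dots,\theta_N)|\le4re^{9r^2}(N+1)\Tr_\Hil e^{-Q^2/2}.
\]
This is tame, so Lemma~\ref{LemmaTame} applies.
\end{proof}

\section{Homotopy Invariance}\label{SectionHomotopy}

In this section, we repeat the calculation \eqref{Closed} for a family of modules. A dot denotes the derivative in the parameter $s$.

\begin{definition}[Homotopy]
A family $\Mod^s=(\Hil,\cc^s,Q_s)$ of weak Fredholm modules, with $s$ in a compact interval, is a \emph{homotopy} if the following hold.
\begin{enumerate}
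\item[(H1)] The bounds in (A1) and (A2) are uniform in $s$.
\item[(H2)] The $Q_s$ have a common domain, on which they are strongly $C^1$ in $s$. The operators $\dot Q_s\Delta_s^{-1/2}$ and $\Delta_s^{-1/2}\dot Q_s$ are uniformly bounded.
\item[(H3)] Each $\cc^s(\theta)$ is strongly $C^1$ in $s$, and $\sup_s\|\dot\cc^s(\theta)\|$ is a continuous seminorm.\footnote{This continuity is used tacitly in \cite[Prop.~6.3]{GL} and is required in \cite{Miehe}. For Fr\'echet algebras it follows from the Banach-Steinhaus theorem.}
\end{enumerate}
\end{definition}

Let $\eta$ be an odd variable with $\eta^2=0$, and put $\Str(\eta K)=\eta\Str K$. In Def.~\ref{DefCh}, replace $F(\theta)$ by $F(\theta)-\eta\dot\cc(\theta)$, and also allow empty blocks, with $F(\emptyset)=\eta\dot Q$. The result has the form $\Ch_{\Mod^s}+\eta\,\cs_s$, which defines an odd cochain $\cs_s$.

\begin{proposition}[Transgression]\label{PropTrans}
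The values of $\cs_s$ are continuous in $s$ and tame, uniformly in $s$, and
\[
\partial_s\Ch_{\Mod^s}=\cs_s\circ\delta.
\]
If \eqref{Mult} holds and $\dot\cc^s$ vanishes on $\Omega^0$, then the cochains $\cs_s$ of the family $\Mod^s_\T$ are Chen normalized.
\end{proposition}

Thm.~\ref{ThmD} follows by applying this to $\Mod^s_\T$ and integrating over $s$, in view of Lemma~\ref{LemmaTame}. For the proof, fix a triangular connection $A$. Write $H=H_s$ for the operator \eqref{DefH} of $\Mod^s$, and put $Y=\dot Q_A=\dot Q+\dot\cc(A)$.

\begin{lemma}\label{LemmaDerivative}
The operators $e^{-uH_s}$, $0<u\le1$, extend to maps $\Hil^{-1}\to\Hil$ of norm at most $Cu^{-1/2}$, which are strongly continuous in $s$. On $\Hil$, they are Lipschitz and differentiable in $s$ for the trace norm, and
\[
\partial_se^{-H}=\{\dot\cc(R_A)-[Q_A,Y]\}_H.
\]
\end{lemma}

\begin{proof}
By (H2) and Gronwall's inequality, the norms on $\Hil^{\pm1}$ for different $s$ are uniformly equivalent. The family $Q_A$ is strongly $C^1$ from $\Hil^1$ to $\Hil$, and by density also from $\Hil$ to $\Hil^{-1}$. So $H_s\colon\Hil^1\to\Hil^{-1}$ is strongly $C^1$, with derivative $[Q_A,Y]-\dot\cc(R_A)$. By (A1), Lemma~\ref{LemmaHeat} also applies to $H_s^*$, which gives the bound on $\Hil^{-1}$. In Duhamel's formula
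\[
e^{-uH_{s'}}-e^{-uH_s}=-\int_0^ue^{-vH_{s'}}(H_{s'}-H_s)e^{-(u-v)H_s}\dd v,
\]
the integrand therefore has trace norm at most $C_u|s'-s|\,v^{-1/2}(u-v)^{-1/2}$. This proves the Lipschitz property and, by density, strong continuity on $\Hil^{-1}$. Divide by $s'-s$ and let $s'\to s$. The integrand converges in trace norm, being a strongly convergent family times the fixed trace class operator $e^{-(u-v)H_s}\colon\Hil\to\Hil^1$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{PropTrans}]
Put $\tilde H=H+\eta Y$, and let $\QQ$ be the odd derivation $\QQ K=\eta\dot K+[Q_A,K]$. The proof of Prop.~\ref{PropHeat} applies to $\Ch_{\Mod^s}+\eta\,\cs_s$, with $\tilde H$ in place of $H$ and $\QQ\cc(x)$ in place of $[Q_A,\cc(x)]$. In particular,
\begin{equation}\label{HeatEta}
(\Ch_{\Mod^s}+\eta\,\cs_s)\langle a\rangle=\Str\bigl(\cc(a)e^{-\tilde H}\bigr),\qquad e^{-\tilde H}=e^{-H}-\eta\{Y\}_H.
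\end{equation}
This is continuous in $s$ by Lemma~\ref{LemmaDerivative}. It is tame as in the proof of Thm.~\ref{ThmB}, by Lemma~\ref{LemmaHeat} on $\C[\eta]\otimes V\otimes\Hil$ with $\eta Y$ added to $P_1$. The first equality in \eqref{Closed} becomes
\begin{equation}\label{ClosedEta}
\eta\,\cs_s(\delta\langle a\rangle)=\Str\bigl((\QQ\cc(a))e^{-\tilde H}+(-1)^{|a|}\cc(a)\{\QQ\cc(R_A)\}_{\tilde H}\bigr).
\end{equation}

We claim that $\{\QQ\cc(R_A)\}_{\tilde H}=\QQ e^{-\tilde H}$. Modulo $\eta$, this is Lemma~\ref{LemmaComm}(a). The coefficient of $\eta$ in the claim reads
\[
\{\dot\cc(R_A)\}_H+\{G,Y\}_H-\{Y,G\}_H=\partial_se^{-H}+[Q_A,\{Y\}_H].
\]
This follows from Lemma~\ref{LemmaDerivative} and the Leibniz rule
\[
[Q_A,\{Y\}_H]=\{G,Y\}_H+\{[Q_A,Y]\}_H-\{Y,G\}_H,
\]
which is Lemma~\ref{LemmaComm}(a) applied to both heat factors of $\{Y\}_H$. All products here are defined, because the heat operators map $\Hil^{-1}$ to $\Hil^1$. The integral $\{Y\}_H$ converges as a map $\Hil\to\Hil^1$, and the three brackets on the right converge in trace norm.

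Hence \eqref{ClosedEta} equals $\Str\QQ(\cc(a)e^{-\tilde H})$. By Lemma~\ref{LemmaComm}(b), this is $\eta\,\partial_s\Str(\cc(a)e^{-H})$, which proves the transgression formula.

Under the additional hypotheses, $\cs_s$ vanishes on (N1)--(N3) by the argument given for Thm.~\ref{ThmA}. So does $\cs_s\circ\delta=\partial_s\Ch_{\Mod^s_\T}$.
\end{proof}

\begin{example}[Varying the representation of $\Omega^0$]\label{Counterexample}
Let $\Omega=C^\infty([0,1])$, concentrated in degree zero with $d=0$. Choose $Q$ of index one satisfying (A2), and let $\cc^s(f)=f(s)\cdot1$. This is a homotopy of Fredholm modules, and $\Ch_{\Mod^s_\T}(f)=f(s)$. Every odd elementary chain over $\Omega_\T$ is of type (N1) or (N2), so every odd Chen normalized cochain is zero. Thus $\Ch_{\Mod^0_\T}$ and $\Ch_{\Mod^1_\T}$ are not cohomologous as Chen normalized cochains.
\end{example}

\section{The Index Theorem}\label{SectionIndex}

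In this section, $\Mod$ satisfies \eqref{Mult} and $p\in\mathrm{Mat}_m(\Omega^0)$ is an idempotent. The \emph{Bismut-Chern character} of \cite{GJP,GL} is the entire chain $\Ch(p)=\langle p\rangle$ over $\Omega_\T$, formed with the even space $V=\C^m$ and the connection
\[
A=(2p-\mathbf 1)dp+\sigma(dp)^2.
\]
By $\ind(Q_p)$ we mean the Fredholm index of the part of $Q_p$ which maps even vectors to odd ones.

\begin{proof}[Proof of Thm.~\ref{ThmC}]
The element $2p-\mathbf 1$ has square $\mathbf 1$ and anticommutes with $dp$. Hence $R_A'=2(dp)^2-(dp)^2-(dp)^2=0$, so $\cc(R_A)=0$ and $H=H_A=Q_A^2$. By \eqref{Mult}, $\Pi=\cc(p)$ is an idempotent, and
\[
Q_A=Q+(2\Pi-1)[Q,\Pi]=\Pi Q\Pi+(1-\Pi)Q(1-\Pi).
\]
Thus $Q_A$ commutes with $\Pi$ and restricts to $Q_p$ on its range. By Thm.~\ref{ThmB} and \eqref{Heat0}, we have $\Ch_{\Mod_\T}(\Ch(p))=\Str K$, where $K$ is the restriction of $e^{-H}$ to this range.

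By Lemma~\ref{LemmaComm}(a), $Q_p$ commutes with the semigroup. So the bounded operator $T=Q_p\int_0^1e^{-uH}\dd u$ commutes with $K$, and $TQ_p\subset Q_pT=1-K$. It follows that $Q_p$ is invertible on each Riesz spectral subspace of $K$ on which $1-K$ is invertible.

For $\lambda\ne0$, let $E_\lambda$ be the generalized eigenspace of $K$. It is finite-dimensional, graded and contained in $\dom Q_p$. Since $Q_p$ is invertible on the spectral complement of $E_1$, it is Fredholm, and its index is the superdimension $\sdim E_1$. For $\lambda\neq1$, the operator $Q_p$ is an odd automorphism of $E_\lambda$, so $\sdim E_\lambda=0$. By Lidskii's theorem \cite[Thm.~3.7]{Simon}, the trace of a trace class operator is the sum of its eigenvalues with algebraic multiplicity. Therefore
\[
\Str K=\sum_{\lambda\ne0}\lambda\sdim E_\lambda=\sdim E_1=\ind(Q_p).\qedhere
\]
\end{proof}

\section{The Localization Principle}\label{SectionLocalization}

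In this section, $X$ is a closed spin manifold of even dimension $n$. For $0<t\le1$, let $\cc_t(\theta)=t^k\cc(\theta)$ on $k$-forms. As in \cite{GL,LY}, we use the Fredholm modules $(\Hil,\cc_t,tD)$. They form a homotopy on each interval $[\varepsilon,1]$, and $\cc_t$ is independent of $t$ on functions. Let $\Ch_t$ and $\cs_t$ be the cochains of their acyclic extensions. Tameness now refers to the $C^{2n+4}$-norm.

\begin{proposition}[Short time behavior]\label{PropShort}
Let $z$ be an elementary chain.
\begin{enumerate}
\item[(a)] We have $\cs_t(z)=\sum_{j\ge1}t^{-j}\beta_j(z)+\cs^{\mathrm{reg}}_t(z)$, where the sum is finite and $\cs_t^{\mathrm{reg}}(z)$ is tame, uniformly in $0<t\le1$.
\item[(b)] We have $\lim_{t\to0}\Ch_t(z)=\mu_0(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Thm.~\ref{ThmE}]
A decomposition into a polar part and a bounded function is unique. Hence the terms in (a) extend linearly to all chains, and they vanish on any chain on which all $\cs_t$ vanish. By Prop.~\ref{PropTrans} and Lemma~\ref{LemmaTame}, the cochain $\beta=\int_0^1\cs_t^{\mathrm{reg}}\dd t$ is odd, Chen normalized and analytic. The transgression formula gives
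\[
\Ch_1(z)-\Ch_\varepsilon(z)=\int_\varepsilon^1\cs_t^{\mathrm{reg}}(\delta z)\dd t+\sum_{j\ge1}\beta_j(\delta z)\int_\varepsilon^1t^{-j}\dd t.
\]
As $\varepsilon\to0$, the left hand side and the first integral converge. So the last sum converges too, which forces all $\beta_j(\delta z)$ to vanish. In the limit, $\Ch_1(z)-\mu_0(z)=\beta(\delta z)$.
\end{proof}

To prove Prop.~\ref{PropShort}, we approximate the twisted heat operator by a differential operator times $e^{-t^2D^2}$.

\subsection{The Untwisted Heat Kernel}\label{SectionUntwisted}

We use the following classical facts \cite[Thms.~2.26, 2.30 and~4.1]{BGV}. Take normal coordinates $x$ about $y\in X$, and trivialize $\Sigma$ by radial parallel transport. As $\tau\to0$, the kernel of $e^{-\tau D^2}$ has an asymptotic expansion
\begin{equation}\label{Expansion}
k_\tau(x,y)\sim(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}\sum_{j\ge0}\tau^j\Theta_j(x),
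\end{equation}
which is uniform in $y$ and may be differentiated termwise. The $\Theta_j$ take values in the Clifford algebra $\End(\Sigma_y)$. With $\gamma=\det(g_{ij})^{1/4}$, they satisfy
\begin{equation}\label{Transport}
\gamma\Theta_0=1,\qquad(j+x\cdot\partial_x)(\gamma\Theta_j)=-\gamma D^2\Theta_{j-1}.
\end{equation}
The local index theorem states that the components of $\Theta_j(0)$ of Clifford degree $2j$, viewed as forms and summed over $j$, give the value at $y$ of
\[
\hat A(X)=\det\nolimits^{1/2}\Bigl(\frac{R/2}{\sinh(R/2)}\Bigr),
\]
where $R$ is the Riemann curvature.

Let $\G$ be the algebra of differential operators, polynomial in $t$, which is generated by $t$, the operators $\cc_t(\omega)$ for forms $\omega$, and the operators $t\nabla_\xi$ for vector fields $\xi$. By the Lichnerowicz formula $D^2=\nabla^*\nabla+\mathrm{scal}/4$, it contains $t^2D^2$. For a differential operator $Z$, let $|Z|$ be the supremum norm of its coefficients.

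\begin{lemma}\label{LemmaGetzler}
\begin{enumerate}
\item[(a)] If $Z$ has order at most $j$, then $\|Ze^{-\tau D^2}\|_1\le C_j|Z|\tau^{-(j+n)/2}$ for $0<\tau\le1$. Moreover, $\Str(Ze^{-t^2D^2})=\sum_{l=-n-j}^1\alpha_lt^l+t^2\alpha(t)$, where $|\alpha_l|,|\alpha(t)|\le C_j|Z|$.
\item[(b)] If $Z\in\cc_t(\omega)+t\G$, then $\lim_{t\to0}\Str(Ze^{-t^2D^2})=(2\pi i)^{-n/2}\int_X\hat A(X)\wedge\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from the elliptic estimate $\|Z(1+D^2)^{-j/2}\|\le C_j|Z|$, the spectral theorem and $\Tr e^{-\tau D^2/2}\le C\tau^{-n/2}$. For the second, apply $Z$ to \eqref{Expansion}, put $x=0$ and integrate over $y$.

(b) This is Getzler's power counting \cite{Getzler}. In Taylor series at $x=0$, give $x^l$ and $t$ weight $-1$, and give $\partial_l$ and the Clifford generators weight $1$. The spin connection form has Clifford degree two and vanishes at $x=0$, so $\nabla_\xi$ has weight at most $1$. Hence the elements of $\G$ have weight at most $0$, and $D^2$ has weight at most $2$. By \eqref{Transport} and induction, $\Theta_j$ has weight at most $2j$. So for $Z\in\G$, the expansion of $t^nZk_{t^2}$ has weight at most $0$. At $x=0$, this means that its coefficient of $t^l$ has Clifford degree at most $l$.

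The supertrace on $\Sigma_y$ vanishes in Clifford degrees below $n$, and equals $(-2i)^{n/2}$ on the volume element. Therefore $t\G$ contributes $O(t)$. For $Z=\cc_t(\omega)$, the pointwise supertrace tends to $(-2i)^{n/2}(4\pi)^{-n/2}$ times the top degree part of $\omega\wedge\hat A(X)$.
\end{proof}

We will also need three identities for forms $\omega,\omega_1,\omega_2$ on $X$. With a local orthonormal frame $e_j$, the Clifford relations and the Lichnerowicz formula give
\begin{equation}\label{Local}
\begin{aligned}
{}[tD,\cc_t(\omega)]-\cc_t(d\omega)&=t^2\cc_t(d^*\omega)-2t^2\textstyle\sum_j\cc_t(\iota_{e_j}\omega)\nabla_{e_j},\\
[t^2D^2,\cc_t(\omega)]&=t^2\cc_t(\nabla^*\nabla\omega)-2t^2\textstyle\sum_j\cc_t(\nabla_{e_j}\omega)\nabla_{e_j},\\
\cc_t(\omega_1)\cc_t(\omega_2)-\cc_t(\omega_1\wedge\omega_2)&=\textstyle\sum_{k\ge1}t^{2k}\cc_t(\omega_1\bullet_k\omega_2).
\end{aligned}
\end{equation}
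Here $\bullet_k$ is the part of the Clifford product with $k$ contractions. All three right hand sides lie in the ideal $t\G$.

\subsection{A Parametrix for the Twisted Heat Operator}

\begin{proof}[Proof of Prop.~\ref{PropShort}]
Let $(a,A)$ be the standard pair of a chain whose entries have norm at most $r$. Write $A=A'+\sigma A''$, and let $W$ be the zero-form part of $A''$. Replacing $\eta$ by $t^2\eta$ in \eqref{HeatEta} gives
\begin{equation}\label{Both}
(\Ch_t+\eta t^2\cs_t)\langle a\rangle=\Str\bigl(\cc_t(a')e^{-\tilde H}\bigr),\qquad\tilde H=t^2D^2+W+tB_0+t^2B_1,
\end{equation}
where
\begin{align*}
tB_0&=\cc_t(A''-W)+\cc_t(A')^2-\cc_t(A'^2),\\
t^2B_1&=[tD,\cc_t(A')]-\cc_t(dA')+\eta t^2\bigl(D+\dot\cc_t(A')\bigr).
\end{align*}
By \eqref{Local}, $B_j$ is a differential operator of order at most $j$ and a polynomial in $t$ of degree at most $2n$. The $C^{2n+4}$-norm of $W$ is at most $Cr$. The coefficients of $B_1$ and $B_0$ have $C^{2n+3}$-norms at most $Cr$ and $Cr^2$, respectively. Here and below, constants depend only on $X$. The Lichnerowicz formula gives $\|t\nabla h\|\le C\|(1+t^2D^2)^{1/2}h\|$. So Lemma~\ref{LemmaHeat}, with $Q=tD$, yields
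\begin{equation}\label{Uniform}
\|e^{-u\tilde H}\|\le e^{Cr^2}\qquad\text{for }0<u,t\le1.
\end{equation}

\emph{The parametrix.} For a differential operator $Z$, put $L(Z)=[t^2D^2,Z]+(tB_0+t^2B_1)Z$. Define
\begin{equation}\label{Recursion}
U_0(u)=e^{-uW},\qquad U_{k+1}(u)=-\int_0^ue^{-(u-v)W}L\bigl(U_k(v)\bigr)\dd v,
\end{equation}
and let $U=U_0+\dots+U_{n+1}$. Since $(\partial_u+W)U_{k+1}=-L(U_k)$, the sum telescopes:
\[
(\partial_u+\tilde H)\bigl(U(u)e^{-ut^2D^2}\bigr)=L\bigl(U_{n+1}(u)\bigr)e^{-ut^2D^2}.
\]
As $U(0)=1$, Duhamel's formula gives
\begin{equation}\label{Error}
U(1)e^{-t^2D^2}-e^{-\tilde H}=\int_0^1e^{-(1-u)\tilde H}L\bigl(U_{n+1}(u)\bigr)e^{-ut^2D^2}\dd u.
\end{equation}

The operator $D^2$ has scalar principal symbol. So each term of $L$ either supplies a factor $t$ without raising the order, or supplies a factor $t^2$ and raises the order by at most one. Each integration in \eqref{Recursion} supplies a factor $u$. By induction, for $k\le n+1$,
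\[
U_k(u)=u^k\sum_{j=0}^kt^{k+j}Z_{kj},\qquad L\bigl(U_k(u)\bigr)=u^k\sum_{j=0}^{k+1}t^{k+1+j}Z_{kj}',
\]
where $Z_{kj}$ and $Z_{kj}'$ have order at most $j$ and are polynomials in $t$ of degree at most $C$. Their coefficients are tame in supremum norm, uniformly in $u$. Indeed, $e^{-uW}$ has $C^{2n+4}$-norm at most $e^{Cr}$, and each of the at most $n+2$ applications of $L$ costs two derivatives and a factor $Cr^2$.

By \eqref{Uniform} and Lemma~\ref{LemmaGetzler}(a), the trace norm of the integrand in \eqref{Error} is at most a tame multiple of
\[
\sum_{j=0}^{n+2}u^{n+1}t^{n+2+j}(ut^2)^{-(j+n)/2}\le(n+3)t^2.
\]
The matrix coefficients contribute only the tame factor $2\dim V=2(N+1)$ to this bound. Thus \eqref{Both} becomes
\begin{equation}\label{Reduced}
(\Ch_t+\eta t^2\cs_t)\langle a\rangle=\Str\bigl(\cc_t(a')U(1)e^{-t^2D^2}\bigr)+O(t^2),
\end{equation}
with a tame implied constant. Apply Lemma~\ref{LemmaGetzler}(a) to the coefficients of the polynomial $\cc_t(a')U(1)$ in $t$. Taking the coefficient of $\eta$ and dividing by $t^2$ proves (a).

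\emph{The limit.} Put $\eta=0$ and calculate modulo $t\G$, with coefficients in $\End(V)$. By \eqref{Local}, the map $L$ sends $\cc_t(\omega)+t\G$ into $\cc_t((A''-W)\omega)+t\G$. Since $W$ is nilpotent, the integrands in \eqref{Recursion} are polynomials in $u$ and $v$, so integration preserves congruences. Hence $U_k(u)\equiv\cc_t(\omega_k(u))$, where $\omega_k(u)$ is the $k$-th term of the perturbation series of $e^{-uA''}$ about $e^{-uW}$. This term has form degree at least $k$, so it vanishes for $k>n$. We conclude that
\[
\cc_t(a')U(1)\equiv\cc_t\bigl(a'e^{-A''}\bigr).
\]
By \eqref{Reduced} and Lemma~\ref{LemmaGetzler}(b),
\[
\lim_{t\to0}\Ch_t\langle a\rangle=(2\pi i)^{-n/2}\sum_{k\ge0}\frac1{k!}\int_X\hat A(X)\wedge\str\bigl(a'(\bar A'')^k\bigr).
\]
Finally, $(\lambda\theta)''=(-1)^{|\lambda|}\lambda\theta''$, and $\theta''$ has parity $|\theta|+1$. So moving the matrices to the left produces exactly the sign in \eqref{GenStr}, and the right hand side equals $\mu_0\langle a\rangle$. This proves (b).
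\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} L.~Alvarez-Gaum\'e. Supersymmetry and the Atiyah-Singer index theorem. \emph{Comm. Math. Phys.} 90 (1983), 161--173.

\bibitem{Atiyah} M.~F.~Atiyah. Circular symmetry and stationary-phase approximation. \emph{Ast\'erisque} 131 (1985), 43--59.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne. \emph{Heat Kernels and Dirac Operators}. Springer, 1992.

\bibitem{Bismut} J.-M.~Bismut. Index theorem and equivariant cohomology on the loop space. \emph{Comm. Math. Phys.} 98 (1985), 213--237.

\bibitem{CM93} A.~Connes and H.~Moscovici. Transgression and the Chern character of finite-dimensional $K$-cycles. \emph{Comm. Math. Phys.} 155 (1993), 103--122.

\bibitem{CM95} A.~Connes and H.~Moscovici. The local index formula in noncommutative geometry. \emph{Geom. Funct. Anal.} 5 (1995), 174--243.

\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

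\bibitem{Getzler} E.~Getzler. A short proof of the local Atiyah-Singer index theorem. \emph{Topology} 25 (1986), 111--117.

\bibitem{GJP} E.~Getzler, J.~D.~S.~Jones and S.~Petrack. Differential forms on loop spaces and the cyclic bar complex. \emph{Topology} 30 (1991), 339--371.

\bibitem{GS} E.~Getzler and A.~Szenes. On the Chern character of a theta-summable Fredholm module. \emph{J. Funct. Anal.} 84 (1989), 343--357.

\bibitem{GL} B.~G\"uneysu and M.~Ludewig. The Chern character of $\vartheta$-summable Fredholm modules over dg algebras and localization on loop space. arXiv:1901.04721. Numbering refers to the arXiv version.

\bibitem{JLO} A.~Jaffe, A.~Lesniewski and K.~Osterwalder. Quantum $K$-theory. I. The Chern character. \emph{Comm. Math. Phys.} 118 (1988), 1--14.

\bibitem{Kahle} A.~Kahle. Superconnections and index theory. arXiv:0810.0820.

\bibitem{LY} M.~Ludewig and Z.~Yi. A short proof of the localization formula for the loop space Chern character of spin manifolds. \emph{J. Noncommut. Geom.} 17 (2023), 189--210.

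\bibitem{Miehe} J.~Miehe. Odd Fredholm modules over differential graded algebras: Chern character and spectral flow. arXiv:2312.01106, version of November 2026.

\bibitem{PP} A.~Polishchuk and L.~Positselski. Hochschild (co)homology of the second kind I. \emph{Trans. Amer. Math. Soc.} 364 (2012), 5311--5368.

\bibitem{Quillen} D.~Quillen. Algebra cochains and cyclic cohomology. \emph{Publ. Math. IH\'ES} 68 (1988), 139--174.

\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.

\bibitem{VanLoan} C.~F.~Van~Loan. Computing integrals involving the matrix exponential. \emph{IEEE Trans. Automat. Control} 23 (1978), 395--404.

\end{thebibliography}

\end{document}
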